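\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A limit theorem for piecewise affine SRS]{A limit theorem for stochastic recursive sequences of piecewise affine nonexpansive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x(n+1)=F(x(n),\xi_n)$, where $F$ is piecewise affine and nonexpansive in $x$ for a polyhedral norm, and $(\xi_n)$ is a mixing stationary sequence with a moment of order larger than two. This covers max-plus and min-max systems with fixed structure, turn-based stochastic games with random payments, and many queueing networks.

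We prove that there is always a vector $\chi$ such that $(x(n)-n\chi)/\sqrt n$ converges in law, at a polynomial rate. No memory loss, stability or irreducibility is assumed. The trajectories converge to a continuous self-similar Markov process. Under an aperiodicity condition, the result holds for every norm, and the limit is a Brownian motion whenever $\chi$ is differentiable under the perturbations $F+v$. Thus the central limit theorem holds for almost every $v$.
\end{abstract}

\maketitle

\section{Model}

Fix a norm $|\cdot|$ on $\R^d$. An operator $A$ on $\R^d$ is nonexpansive if $|Ay-Az|\le|y-z|$ for all $y,z$. Topical operators, which preserve the order and commute with the addition of constant vectors, are nonexpansive for the sup norm. Order preserving operators that conserve the sum of the coordinates are nonexpansive for the $\ell^1$ norm (see Crandall and Tartar \cite{CT} for both facts).

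Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary sequence in $\R^k$ and let $\Sigma$ be the support of the law of $\xi_0$. Let $F:\R^d\times\R^k\to\R^d$ be such that $F(\cdot,s)$ is nonexpansive for every $s\in\Sigma$. We set $A_n=F(\cdot,\xi_n)$ and study the stochastic recursive sequence (SRS)
\begin{equation}\label{srs}
x(0,y)=y,\qquad x(n+1,y)=A_nx(n,y).
\end{equation}
In most applications $F$ is built from finitely many maxima, minima and linear combinations. Maxima and delays give the daters of event graphs \cite{BCOQ}. Minima are needed for multi-server queues, and averages for games with chance moves. Here is a small system that uses all three.

\begin{example}\label{ex}
A game has two states. In state 1 at time $n$, the maximizer either receives $a_1(n)$ and stays, or receives $b_1(n)$ and lets a fair coin choose the next state. In state 2 the minimizer has the same choice, with payments $a_2(n)$ and $b_2(n)$. The payment vectors are i.i.d.\ and known in advance. The vector of values of the $n$-stage game has the law of $x(n,0)$, where, with $\bar y=(y_1+y_2)/2$,
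\[
A_ny=\bigl(\max(y_1+a_1(n),\,\bar y+b_1(n)),\ \min(y_2+a_2(n),\,\bar y+b_2(n))\bigr).
\]
When $y_1-y_2$ is large, $A_n$ acts as a translation, so the initial condition is never forgotten. If $\E a_1=\E a_2$, one expects the gap $x_1-x_2$ to spend a time of order $\sqrt n$ near $0$, where all four payments matter. A microscopic region then contributes at the scale of the central limit theorem (CLT). In higher dimension there is a whole hierarchy of such regions.
\end{example}

For topical operators, the CLT was proved by Resing et al.\ \cite{RVH} under a uniform recurrence assumption. Merlet proved it under Mairesse's memory loss property (MLP), which says that with positive probability some product of the $A_n$ is constant modulo constant vectors \cite{Mai}. The i.i.d.\ case is in \cite{M05} and the mixing case in \cite{M07}. Hennion \cite{Hen} treated nonnegative matrices having a positive product. All these hypotheses keep the coordinates together.

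Without them the limit need not be Gaussian. Identical queues in series lead to Brownian last passage times (Glynn and Whitt \cite{GW}), and so to the top eigenvalue of a GUE matrix (Baryshnikov \cite{Bar}). Critical networks lead to reflected Brownian motions (Reiman \cite{Rei}). Such theorems are proved by first identifying a candidate limit. This is done through a continuous Skorokhod map \cite{DI,RR}, a semimartingale reflected Brownian motion \cite{Wil}, or a submartingale problem. Atar and Budhiraja \cite{AB} survey these methods and explain why the last one confines their analysis to the plane.

We prove that nonexpansiveness and piecewise linearity are enough for a limit to exist, in every dimension and with no candidate given in advance. We also give a condition for the limit to be Gaussian, which replaces the MLP and holds for almost every value of the parameters. To our knowledge, no limit theorem at scale $\sqrt n$ was known for this class.

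Section \ref{pres} defines the class of operators, recalls the first order theory and states the results. Section \ref{proofs} contains the proofs. They go by induction on the codimension of the subspace $L$ of translations that commute with $F$. Far from $L$, the system looks like one with a larger subspace. Near $L$ we know almost nothing about it, and three arguments show that we do not need to. A maximum principle gives the convergence modulo $L$. A renewal equation shows that the drift collected near $L$ converges. Lindeberg's method then gives the convergence of the laws.

\section{Presentation}\label{pres}

\subsection{Circuits}
The induction works in a class slightly larger than the piecewise affine maps.

\begin{defn}[Circuits]\label{circ}
A \emph{ramp} is a Lipschitz function $\sigma:\R\to\R$ such that $|\sigma(u)-u^+|\le C(1+|u|)^{-1-\eps}$ for some $C,\eps>0$. The \emph{circuits} form the smallest vector space of real functions on $\R^d\times\R^k$ that contains the affine functions and is stable under $g\mapsto\sigma\circ g$ for every ramp $\sigma$. A vector valued map is a circuit if its coordinates are.
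\end{defn}

Circuits are stable under composition. A continuous piecewise affine function with finitely many pieces is a maximum of minima of affine functions \cite{Ovc}, so it is a circuit. So is $\log(e^f+e^g)$ when $f$ and $g$ are, because $\log(1+e^u)$ is a ramp.

For a circuit $g$, define $\hat g(y)$ by replacing every ramp by $u^+$ and deleting the constants and the variables $s$. Then $|g(y,s)-\hat g(y)|\le C(1+|s|)$. We call $G=\hat F$ the \emph{recession map}. It is positively homogeneous and nonexpansive, since $Gy=\lim_{R\to\infty}F(Ry,s)/R$.

\begin{defn}[Period]
An integer $m\ge1$ is a \emph{period} of $F$ if $(G^{mn}y)_n$ converges for every $y$. We call $F$ \emph{aperiodic} if $1$ is a period.
\end{defn}

If the norm is polyhedral, every bounded orbit of a nonexpansive map converges to a periodic orbit, whose length is bounded in terms of the norm alone (see Sine \cite{Sine} and Nussbaum \cite{Nus}). So a period always exists in that case. For daters one usually has $Gy\ge y$, and then $F$ is aperiodic.

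\subsection{Law of large numbers}
For topical operators, subadditivity gives the growth rates of the largest and smallest coordinates (Vincent \cite{Vin}). They coincide under the MLP (Baccelli and Mairesse \cite{BM}). The whole vector is harder to control; see Bousch and Mairesse \cite{BoM} and Merlet \cite{M08}. The \emph{cycle time} $\chi=\lim x(n,y)/n$ may fail to exist even for a single topical operator (Gunawardena and Keane \cite{GK}). The following deterministic theorem singles out the piecewise affine class.

\begin{thm}[Kohlberg \cite{Koh}]
If $A:\R^d\to\R^d$ is piecewise affine and nonexpansive, there is a vector $\chi$ such that $A^ny-n\chi$ is bounded for every $y$.
\end{thm}

We do not use this result. Our main theorem is its stochastic counterpart.

\subsection{Statements of the results}
Let $W$ denote the Wasserstein distance of order one, and let $\cF_n=\sigma(\xi_j,j\le n)$. We use a mixing condition of the kind considered by Rio \cite{Rio}.

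\begin{defn}[Mixing]
The input satisfies (M) if, for some $q>2$, $\xi_0\in\LL^q$ and there is $w\in\LL^q$ with the following property. Almost surely, for every $n$, the conditional law of $(\xi_0,\dots,\xi_{n-1})$ given $\cF_{-1}$ is within $w$ of its unconditional law, for the Wasserstein distance built on $\sum_j|s_j-s_j'|$.
\end{defn}

Let $\phi_n$ and $\beta_n$ be the usual mixing coefficients. We check in Section \ref{noise} that (M) holds in each of the following cases:
\begin{enumerate}
\item[A.] $\xi_0\in\LL^q$ and $\sum\phi_n^{1-1/q}<\infty$ for some $q>2$;
\item[B.] $\xi_0\in\LL^r$ and $\sum\beta_n^{1/q-1/r}<\infty$ for some $r>q>2$.
\end{enumerate}
Case A contains the i.i.d.\ inputs, and those with $\sum\sqrt{\phi_n}<\infty$, as soon as they have a moment of order larger than two.

From now on, a \emph{system} is a circuit $F$ such that $F(\cdot,s)$ is nonexpansive for all $s\in\Sigma$, driven by an input satisfying (M).

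\begin{thm}\label{main}
Let $F$ be a system with a period $m$. (A period always exists if the norm is polyhedral.) There are $\chi\in\R^d$, constants $C,\delta>0$ and a process $(Z_t)_{t\ge0}$ such that, for every random initial condition $X^0$:
\begin{enumerate}
\item $x(n,X^0)/n\to\chi$ almost surely.
\item $(x(n,X^0)-n\chi)/\sqrt n$ converges in law to $Z_1$. The distance $W$ between the two laws is at most $Cn^{-\delta}+\E|X^0|/\sqrt n$.
\item The processes $n^{-1/2}\bigl(x(m\fl{nt/m},X^0)-nt\chi\bigr)_{t\ge0}$ converge in law to $Z$ in the Skorokhod space.
\end{enumerate}
The process $Z$ starts from $0$, is continuous, and is self-similar with index $1/2$. It is a Markov process on a finite union $K$ of polyhedral cones, and its semigroup preserves the $1$-Lipschitz functions.
\end{thm}

For $v\in\R^d$, the map $F+v$ is again a system. For daters, it is obtained by adding the delay $v_i$ to the events of type $i$. Let $\chi(v)$ be its cycle time.

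\begin{thm}\label{gauss}
Let $F$ be an aperiodic system. If $\chi(\cdot)$ is differentiable at $v$, the limit process of $F+v$ is a centered, possibly degenerate, Brownian motion. In particular, the functional CLT holds for $F+v$ for Lebesgue almost every $v$.
\end{thm}

Since the sup norm is polyhedral, we obtain the following.

\begin{cor}
Under \textup{(M)}, Theorem \ref{main} applies to every topical circuit. This includes:
\begin{itemize}
\item max-plus and min-max systems with fixed structure and random delays;
\item the dynamic programming operators of finite turn-based stochastic games with fixed transitions and random payments;
\item the operators $(A_ny)_i=\log\sum_{j\in N_i}e^{\xi_{n,ij}+y_j}$ with nonempty sets $N_i$, that is, products of nonnegative matrices with a fixed zero pattern and no zero row.
\end{itemize}
\end{cor}

\begin{rem}[Non-Gaussian limits]
In Example \ref{ex}, assume that $\E a_1=\E a_2$ and that $a_1-a_2$ is not constant. The description of $K$ in Section \ref{dist} gives $K=\{y_1\ge y_2\}$. On the other hand, $x_1(n,0)-x_2(n,0)\ge\sum_{j<n}(a_1(j)-a_2(j))$. So the difference of the coordinates of $Z_1$ is nonnegative and unbounded, and $Z_1$ is not Gaussian.
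\end{rem}

\begin{rem}[Sharpness]
Theorem \ref{main} is false for general topical operators, and even for ramps with $\eps=0$. Let $b(u)=(2+\sin\log(u+2))/(u+2)$ for $u\ge0$ and $\sigma(u)=u^++b(|u|)$. Since $-1\le b'\le0$, the operator $Ay=(y_2+\sigma((y_1-y_2)^+),y_2)$ is topical. We have $A^n0=(u_n,0)$ with $u_{n+1}^2-u_n^2=4+2\sin\log u_n+o(1)$, so $u_n$ is of order $\sqrt n$. If $u_n/\sqrt n$ had a limit $c$, the Ces\`aro means of $\sin\log(c\sqrt n)$ would converge, and they do not.
\end{rem}

\begin{rem}[Scope]
Under the MLP, the theorem of \cite{M07} allows a random structure, and also $\alpha$-mixing inputs or a second moment only. We do not cover those cases. In general we have no closed formula for $Z$, and we do not estimate $\delta$.
\end{rem}

\section{Proofs}\label{proofs}

\subsection{Bounds on the noise}\label{noise}
We first check (M) in cases A and B. Let $f$ be $1$-Lipschitz for $\sum|s_j-s'_j|$. Replacing its variables by $0$ one at a time, we write $f=f(0)+\sum_jh_j$, where $h_j$ depends only on $s_j,\dots,s_{n-1}$ and $|h_j|\le|s_j|$. Let $b_j$ be the total variation distance between the law of $(\xi_i)_{i\ge j}$ given $\cF_{-1}$ and its unconditional law. Then $b_j\le\phi_{j+1}$ and $\E b_j=\beta_{j+1}$. By H\"older's inequality,
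\[
|\E(h_j|\cF_{-1})-\E h_j|\le(2b_j)^{1-1/r}\bigl(\E(|\xi_j|^r|\cF_{-1})+\E|\xi_0|^r\bigr)^{1/r}.
\]
The right side has $\LL^q$ norm at most $C\phi_{j+1}^{1-1/q}$ in case A (take $r=q$), and at most $C\beta_{j+1}^{1/q-1/r}$ in case B. Its sum over $j$ is a suitable $w$.

In the sequel, $C$ denotes constants that depend on the system. Decreasing $q$ or $\eps$, we assume that $q=2+\eps\le3$ and that $\eps$ suits all the ramps of $F$. Let $P_n(y)$ be the law of $x(n,y)$ and $M_ny$ its mean. We set $P_nP_l(y)=\int P_n(y,dz)P_l(z)$. The map $M_n$ is nonexpansive, and $P_n$ preserves the $1$-Lipschitz functions. The latter fact lets us add up errors in $W$ when we compose kernels.

Let $\cC$ be the cone of fixed points of $G$. By nonexpansiveness and stationarity,
\begin{gather}
|x(n,y)-G^ny|\le C\sum_{j<n}(1+|\xi_j|),\label{crude}\\
W(P_{n+1}(z),P_n(z))\le\E|A_0z-z|\le C\qquad(z\in\cC).\label{step}
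\end{gather}

\begin{lem}\label{conc}
Let $Y$ be $\cF_{-1}$-measurable.
\begin{enumerate}
\item[(a)] The law of $x(n,Y)$ given $\cF_{-1}$ is within $Cw$ of $P_n(Y)$. Consequently $W(P_{n+l}(y),P_nP_l(y))\le C$.
\item[(b)] $\|x(n,Y)-M_nY\|_q\le C\sqrt n$.
\item[(c)] If $|M_nY-Y|\le C\sqrt n$ for all $n$, then $\|\max_{j\le n}|x(j,Y)-Y|\|_q\le C'\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $x(n,Y)=f(\xi_0,\dots,\xi_{n-1})$, where $f$ depends on $Y$ and is $C$-Lipschitz on $\Sigma^n$ for $\sum|s_j-s_j'|$. This gives (a).

Let $f_j$ be obtained by integrating the variables $s_{j+1},\dots,s_{n-1}$ of $f$ against their unconditional law. By (M) at time $j+1$, $\E(f|\cF_j)-f_j(\xi_0,\dots,\xi_j)$ is bounded in $\LL^q$. Moreover $|f_j-f_{j-1}|\le C(|\xi_j|+\E|\xi_0|)$ and $f_{-1}=M_nY$. So the increments of the martingale $\E(f|\cF_j)$ are bounded in $\LL^q$, and (b) follows from Burkholder's inequality.

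For (c), let $D_{ij}=|A_{j-1}\cdots A_iY-Y|$. Then $D_{il}\le D_{ij}+D_{jl}$ for $i<j<l$, and $\|D_{ij}\|_q\le C\sqrt{j-i}$ by (b). Splitting $[0,j]$ into dyadic intervals bounds the norm of the maximum by $C\sum_{2^l\le n}(n2^{-l})^{1/q}2^{l/2}\le C'\sqrt n$.
\end{proof}

\begin{lem}\label{comp}
Let $F'$ be a second system with the same input and with trajectories $x'$. Assume that $\sum_{j<n}|F-F'|(x'(j,y),\xi_j)\le a$ outside an event $B$ with $\PP(B)\le1/2$. Then $|x(n,y)-x'(n,y)|\le a$ outside $B$, and
\[
\E|x(n,y)-x'(n,y)|\le2a+C\sqrt n\,\PP(B)^{1-1/q}.
\]
\end{lem}

\begin{proof}
The first claim follows from nonexpansiveness. If $D$ denotes the difference, then $\E|D|\le a+\PP(B)|\E D|+\|D-\E D\|_q\PP(B)^{1-1/q}$. We conclude by Lemma \ref{conc}(b).
\end{proof}

We also need a classical fact on approximately additive functions.

\begin{lem}\label{add}
Let $a:[0,\infty)\to\R^l$ be locally bounded, and assume that $|a(s+t)-a(s)-a(t)|\le C(1+s+t)^\kappa$ with $0\le\kappa<1$. Then $a(t)=t\alpha+O((1+t)^\kappa)$ for some $\alpha$.
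\end{lem}

\begin{proof}
The limit of $2^{-j}a(2^jt)$ exists and is within $O((1+t)^\kappa)$ of $a(t)$. It is additive and locally bounded, hence linear.
\end{proof}

\subsection{Localization}
Let $L$ be the largest subspace such that $F(y+\ell,s)=F(y,s)+\ell$ for all $\ell\in L$, $y\in\R^d$ and $s\in\Sigma$. It is contained in $\cC$. We write $|y|_L$ for the distance from $y$ to $L$. The $A_n$ are also nonexpansive for this seminorm.

The next lemma describes the system far away in a direction $p$. It plays the role of the induced chains in the theory of random walks in orthants \cite{FMM}. Objects attached to $F_p$ carry the index $p$.

\begin{lem}\label{loc}
For $p\in\cC$ there are a system $F_p$ and constants $c_p,C_p>0$ with the following properties, for $s\in\Sigma$.
\begin{enumerate}
\item[(a)] $F_p(y,s)=\lim_{R\to\infty}F(y+Rp,s)-Rp$, and $L_p\supset L+\R p$.
\item[(b)] $|F-F_p|(y,s)\le C_pR^{-1-\eps}$ if $R\ge1$ and $|y-Rp|_L+|s|\le c_pR$.
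\item[(c)] On the open cone $U_p=\bigcup_{R>0}\{y:|y-Rp|_L<c_pR\}$ we have $G=G_p$. For $z\in U_p\cap\cC$ we have $F_z=(F_p)_z$.
\item[(d)] If $F$ is aperiodic, so is $F_p$.
\item[(e)] $\cC$ is a finite union of relatively open polyhedral cones, on each of which $p\mapsto F_p$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a formula for $F$. For each subformula $g$ we define $g_p$ recursively. Affine functions are unchanged, and linear combinations are respected. We let $(\sigma\circ g)_p$ be $g_p$, $\sigma\circ g_p$ or $0$ according as $\hat g(p)$ is positive, zero or negative. By induction on the formula,
\[
g_p(y+tp,s)=g_p(y,s)+t\hat g(p)\qquad(t\in\R),
\]
and $|g-g_p|(y,s)\le CR^{-1-\eps}$ when $R\ge1$, $|y-Rp|+|s|\le cR$ and $c$ is small. Indeed, if $\hat g(p)\ne0$ and $R$ is large, then in this region $g$ has the sign of $\hat g(p)$ and $|g|\ge R|\hat g(p)|/2$.

Since $Gp=p$, we get (a). In particular $F_p(\cdot,s)$ is nonexpansive. We also get (b), because $F-F_p$ is invariant under $L$. Letting $R\to\infty$ in (b) gives (c). The map $G$ preserves the small balls around $p$, and there $G(p+y)=p+G_py$. This gives (d) by homogeneity. Finally, the signs of all the $\hat g$ cut $\R^d$ into finitely many relatively open polyhedral cones. On each of them $G$ is linear and the formula for $F_p$ is fixed.
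\end{proof}

Up to Section \ref{concl}, systems are aperiodic. Each statement is proved by induction on the codimension of $L$, so we may use it for $F_p$ when $p\in\cC\setminus L$. If $L=\R^d$, there is no such $p$, and the proofs use no induction hypothesis.

Here is a first comparison. For $p\in\cC$ there is $c>0$ such that, for $z\in\cC$ and $n\ge1$,
\begin{equation}\label{lin}
|z-Rp|_L\le c_pR/2,\quad|y-z|+n\le cR\quad\Longrightarrow\quad|M_ny-M_{p,n}y|\le C\sqrt n.
\end{equation}
Indeed $z\in\cC_p$. By (\ref{crude}) for $F_p$, with probability at least $1/2$ we have $|x_p(j,y)-z|+|\xi_j|\le c_pR/2$ for all $j<n$. So Lemma \ref{comp} applies with $a=C_pnR^{-1-\eps}$.

\subsection{First order limit}
Let $\rho=\lim G^n$ and $S^N_ty=N^{-1}M_{\fl{Nt}}(Ny)$ for real $N\ge1$.

\begin{prop}\label{fluid}
There is a continuous semigroup $(S_t)$ of nonexpansive maps of $\cC$ such that, for $t>0$, $S_t^Ny\to S_t\rho y$ locally uniformly in $y\in\R^d$. It commutes with the translations by $L$, and $S_{\lambda t}(\lambda z)=\lambda S_tz$ for $\lambda>0$. Set $\chi=S_10$. For $p\in\cC$,
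\begin{equation}\label{speed}
S_tp=p+t\chi_p\qquad\text{for all small }t\ge0.
\end{equation}
Moreover, $\chi$ is the only $p\in\cC$ such that $\chi_p=p$.
\end{prop}

\begin{proof}
By (\ref{step}) and the Arzel\`a--Ascoli theorem, $S^N$ has subsequential limits on $[0,\infty)\times\cC$. Let $S$ and $S'$ be two of them. Lemma \ref{conc} gives
\[
|M_{n+1}z-GM_nz|+|M_{n+l}z-M_lM_nz|\le C(1+\sqrt n).
\]
So $S$ and $S'$ are semigroups of nonexpansive maps of $\cC$, and they commute with $L$. By (\ref{lin}) and the induction hypothesis, both satisfy (\ref{speed}) at every $p\in\cC\setminus L$.

Let $u(t)=|S_tz-S'_tz|_L$. If $u(t)>0$, one of the two points lies outside $L$, and the two semigroups agree at that point for a short time. Hence $u(t+h)\le u(t)$ for small $h$. Since $u$ is continuous and $u(0)=0$, it vanishes. So $S^N$ converges modulo $L$. In particular $M_n0/n$ has a limit $\bar\chi$ modulo $L$, and $S_t0=t\bar\chi$ modulo $L$.

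We claim that $S_t0=S_t'0$. If $\bar\chi\ne0$, both points lie outside $L$ for $t>0$. The same argument shows that $|S_t0-S'_t0|$ is nonincreasing on $(0,\infty)$, hence zero. If $\bar\chi=0$, we note that $y\mapsto M_ly-y$ is $2$-Lipschitz for $|\cdot|_L$, so that
\begin{equation}\label{quasi}
|M_{n+l}0-M_n0-M_l0|\le C+2\E|x(n,0)|_L.
\end{equation}
The right side is $o(n)$ and does not depend on $l$. Thus $M_{jn}0/(jn)-M_n0/n\to0$ uniformly in $j$, and $M_n0/n$ is a Cauchy sequence. The claim follows.

Now $S$ and $S'$ agree for a short time at every point of $\cC$. So $|S_tz-S'_tz|$ is nonincreasing, and $S=S'$. Homogeneity follows from the uniqueness of the limit, and gives (\ref{speed}) on $L$, where $F_p=F$. For $y\notin\cC$ and fixed $j$, (\ref{crude}) gives $\limsup_N|S^N_ty-S^N_t\rho y|\le|G^jy-\rho y|$, and we let $j\to\infty$. The convergence is locally uniform because the maps are nonexpansive.

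Finally, $S_t\chi=S_{t+1}0=(1+t)\chi$, so $\chi_\chi=\chi$. Conversely, if $\chi_p=p$, then (\ref{speed}) and homogeneity give $S_tp=(1+t)p$ for all $t$. Since $|S_tp-t\chi|\le|p|$, we get $p=\chi$.
\end{proof}

\subsection{Bound on the distance to $K$}\label{dist}
From here to Section \ref{laws}, the system is \emph{centered}, meaning that $\chi=0$. We set
\[
K=\{z\in\cC:S_tz=z\text{ for all }t\}=\{z\in\cC:\chi_z=0\},
\]
and we let $d_K$ be the distance to $K$. This is a closed cone with $K+L=K$. By Lemma \ref{loc}(e), it is a finite union of polyhedral cones.

We use the regularizing effect of homogeneity, due to B\'enilan and Crandall \cite{BC}. For $\lambda>1$ we have $|S_{\lambda t}z-S_tz|=|\lambda S_t(z/\lambda)-S_tz|\le2(\lambda-1)|z|$. Hence $|S_{t+h}z-S_tz|\le2h|z|/t$. So the limit points of $S_tz$ belong to $K$, and $S_tz$ converges by nonexpansiveness. The map $\Pi=\lim_tS_t\rho$ is a nonexpansive retraction of $\R^d$ onto $K$. It commutes with $L$, and $|\Pi y-y|\le2d_K(y)$.

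For $p\in K$, the system $F_p$ is centered, and $K\cap U_p=K_p\cap U_p$ by Lemma \ref{loc}(c). By compactness, there is a finite set $\mathcal P\subset\{p\in K:|p|_L=1\}$ such that each $z\in K\setminus L$ has a $p=p(z)\in\mathcal P$ with
\[
|z-Rp|_L\le c_pR/2,\qquad R=|z|_L.
\]
We choose $p(z)$ constant along rays. With $c_0=\min_{\mathcal P}c_p/8$, we have
\begin{equation}\label{sameK}
z\in K_p,\qquad d_K(y)=d_{K_p}(y)\quad\text{if }|y-z|\le c_0|z|_L.
\end{equation}

\begin{lem}\label{attr}
Let $\alpha(T)=\limsup_{R\to\infty}R^{-1}\sup\{d_K(M_{\fl{TR}}y):d_K(y)\le R\}$. Then $\alpha(T)\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
Let $\alpha_*=\max_{p\in\mathcal P}\alpha_p$, with $\alpha_*=0$ if $\mathcal P$ is empty. It tends to $0$ by induction. Let $\alpha'(T)=\sup\{d_K(S_T\rho y):d_K(y)\le1\}$.

Fix $T\ge1$ and let $\Lambda$ be a large multiple of $T$. Take $y$ with $d_K(y)\le R$, and a nearest point $z\in K$. If $|z|_L\ge\Lambda R$, then (\ref{lin}) applies with $n=\fl{TR}$. So does (\ref{sameK}) at the point $M_{p,n}y$, because $|M_{p,n}y-z|\le R+Cn$. These $y$ therefore contribute at most $\alpha_*(T)$ to $\alpha(T)$. For the other $y$, the point $y/R$ stays in a compact set modulo $L$, and Proposition \ref{fluid} applies. Thus $\alpha(T)\le\max(\alpha_*(T),\alpha'(T))$.

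The first case, applied to $Ry$ with $R\to\infty$, also shows that $d_K(S_T\rho y)\le\alpha_*(T)$ if $d_K(y)\le1$ and $|y|_L\ge\Lambda+1$. Now $d_K(S_t\rho y)$ is nonincreasing in $t$ and tends to $0$ uniformly on compact sets. So $\limsup_t\alpha'(t)\le\alpha_*(T)$ for every $T\geq1$, and $\alpha'\to0$.
\end{proof}

\begin{lem}\label{conf}
For $z\in K$, we have $\E\,d_K(x(n,z))\le Cn^{2/(q+2)}$.
\end{lem}

\begin{proof}
Fix $T\geq1$ with $\alpha(T)<1/2$. Let $R$ be large and $l=\fl{TR}$. Moving $y$ towards a nearest point of $K$, we see that for every $y$,
\[
d_K(M_ly)\le R/2+(d_K(y)-R)^+.
\]
Cut $[0,n]$ into a first block shorter than $l$, followed by blocks of length $l$. After the first block, $\E d_K\le CR$ by (\ref{crude}). Each later block increases $(d_K-R)^+$ by at most $(\zeta-R/2)^+$, where $\|\zeta\|_q\le C\sqrt l$ by Lemma \ref{conc}(b). This increase has expectation at most $CR^{1-q/2}$. Hence $\E d_K(x(n,z))\le C(R+nR^{-q/2})$, and we take $R$ of order $n^{2/(q+2)}$.
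\end{proof}

\subsection{Second order estimates away from $L$}
Let $P^N_t(y)$ be the law of $N^{-1/2}x(\fl{Nt},\sqrt Ny)$. The next proposition is the core of the paper. Its proof ends in Section \ref{laws}.

\begin{prop}\label{core}
For a centered aperiodic system there are $C,\delta>0$ such that, for all $z\in K$:
\begin{enumerate}
\item[(i)] $|M_nz-z|\le C\sqrt n$ for all $n$;
\item[(ii)] $W(P^N_t(z),P^{N'}_t(z))\le CN^{-\delta}$ for $0\le t\le1\le N\le N'$.
\end{enumerate}
\end{prop}

Let $z\in K\setminus L$, $p=p(z)$ and $R=|z|_L$. By (i) for $F_p$ and Lemma \ref{conc}(c), the probability that $|x_p(j,z)-z|+|\xi_j|>c_pR/2$ for some $j<n$ is at most $C(\sqrt n/R)^q$. So there is $C_0$ such that Lemma \ref{comp} gives
\begin{equation}\label{far}
\E|x(n,z)-x_p(n,z)|\le Cn^{1+\eps/2}|z|_L^{-1-\eps}\qquad\text{if }|z|_L\ge C_0\sqrt n.
\end{equation}
This proves (i) when $|z|_L\ge C_0\sqrt n$. If $K\ne L$, every other point of $K$ is within $2C_0\sqrt n$ of such a point, and (i) follows. If $K=L$, then (i) follows from (\ref{quasi}), Lemma \ref{conf}, Lemma \ref{add} and $\chi=0$.

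To prove (ii), we work on $K$ with the random maps
\[
\Psi^N_tz=N^{-1/2}\Pi x(\fl{Nt},\sqrt Nz),
\]
and we let $Q^N_t(z)$ be the law of $\Psi^N_tz$. These maps are nonexpansive and commute with $L$. By Lemma \ref{conf}, $W(Q^N_t(z),P^N_t(z))\le CN^{-\delta}$ for $t\le1$, so it is enough to prove (ii) for $Q$. For $z\in K$, $s+t\le1$, $h\le1$ and $N'\ge N\ge1$, we have
\begin{gather}
\|\Psi^N_tz-z\|_q\le C\sqrt t,\label{P1}\\
W(Q^N_{s+t}(z),Q^N_sQ^N_t(z))\le CN^{-\delta},\label{P2}\\
W(Q^N_h(z),Q^{N'}_h(z))\le C\bigl(N^{-\delta}+h^{1+\eps/2}|z|_L^{-1-\eps}\bigr).\label{P3}
\end{gather}
Indeed, (\ref{P1}) follows from (i) and Lemma \ref{conc}(b), and (\ref{P2}) from Lemma \ref{conc}(a) and (\ref{step}). If $|z|_L\ge C_0\sqrt h$, then (\ref{P3}) follows from (\ref{far}) at both scales and from (ii) for $F_p$. Otherwise it follows from (\ref{P1}).

We always take $\delta<1/2$, and we will decrease it finitely many times. Note that $\Psi^N_tz=\sqrt t\,\Psi^{Nt}_1(z/\sqrt t)$. So a bound $CN^{-\delta}$ on the difference between the scales $N$ and $N'$ at time $1$ extends to all $t\le1$. (When $Nt<1$, use (\ref{P1}).)

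Set $b=2+4/\eps$. We call the parameters $r,h,N,N'$ \emph{admissible} if
\[
0<r\le1/2,\qquad r^b/2\le h\le r^b,\qquad N'\ge N,\qquad N^{-\delta}\le hr^2.
\]
Then $h^{1+\eps/2}r^{-1-\eps}\le hr$. So the error in (\ref{P2}) is $O(hr)$, and so is the error in (\ref{P3}) when $|z|_L\ge r$. We may take $r$ equal to a negative power of $N$. Hence a bound $O(r^\kappa)$ with $\kappa>0$ for admissible parameters gives a bound $O(N^{-\delta'})$ with $\delta'>0$.

\subsection{Convergence modulo $L$}
Let $W_L$ be the Wasserstein distance on $K/L$.

\begin{lem}\label{quot}
For a smaller $\delta$, we have $W_L(Q^N_t(z),Q^{N'}_t(z))\le CN^{-\delta}$ for $t\le1$.
\end{lem}

\begin{proof}
We double the variables, as in comparison principles for viscosity solutions. Take admissible parameters with $J=1/h$ an integer. Let $\varphi$ be $1$-Lipschitz for $|\cdot|_L$, and set $u_j=(Q^N_h)^j\varphi$ and $u'_j=(Q^{N'}_h)^j\varphi$. These functions are $1$-Lipschitz too. We show by induction on $j$ that, for a suitable $C_1$,
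\[
u_j(z)-u'_j(z')\le\max(|z-z'|_L,3r)+C_1jhr\qquad(z,z'\in K).
\]

If $|z|_L\ge r$, then (\ref{P3}) gives
\[
u_{j+1}(z)-u'_{j+1}(z')\le\E\bigl[u_j(\Psi^{N'}_hz)-u'_j(\Psi^{N'}_hz')\bigr]+Chr,
\]
and we conclude because $\Psi^{N'}_h$ is nonexpansive. If $|z'|_L\ge r$, we argue in the same way with $\Psi^N_h$. If both points are within $r$ of $L$, set $Y=\Psi^N_hz$ and $Y'=\Psi^{N'}_hz'$. Then
\[
\max(|Y-Y'|_L,3r)\le3r+(|Y-z|+|Y'-z'|-r)^+.
\]
By (\ref{P1}), the last term has expectation at most $Ch^{q/2}r^{1-q}\le Chr$. This completes the induction.

Taking $j=J$ and $z=z'$, and using (\ref{P2}), we get $W_L(Q^N_1(z),Q^{N'}_1(z))\le Cr$.
\end{proof}

So $Q^N_t$ converges modulo $L$ to a Markov semigroup $\bar Q_t$ on $K/L$, defined for all $t\ge0$ by scaling. It preserves the $1$-Lipschitz functions and satisfies (\ref{P1}). Moreover, $\bar Q_{\lambda^2t}(\lambda z)$ is the dilation of $\bar Q_t(z)$ by $\lambda$.

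\subsection{Convergence of the means}
The drift along $L$ collected near $L$ can be of order $\sqrt n$, as in Example \ref{ex}. We must show that its coefficient does not oscillate with the scale. This resembles the problem of uniqueness at the vertex for reflected Brownian motion in a cone \cite{KW}, but we have neither ellipticity nor a spectral gap. The following lemma replaces them.

\begin{lem}\label{seq}
Let $\eta:[0,\infty)\to\R$ be bounded and let $D$ be a positive integer. Assume that for every $t\ge1$ there is $u(t)\ge0$ such that
\[
|\eta(a+t)-\eta(a'+t)-u(t)(\eta(a)-\eta(a'))|\le Ce^{-t}\qquad(a,a'\ge Dt).
\]
Then $\eta(a)$ converges exponentially fast as $a\to\infty$.
\end{lem}

\begin{proof}
Let $\omega(a)$ be the oscillation of $\eta$ on $[a,\infty)$. We may assume that $0<\omega\le1$. The hypothesis gives
\begin{equation}\label{osc}
|\omega(a+t)-u(t)\omega(a)|\le Ce^{-t}\qquad(a\ge Dt).
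\end{equation}

Suppose that $\lim\omega>0$. Then $u(t)=1+O(e^{-t})$. So $\eta(a+t)-\eta(a)$ is independent of $a\ge Dt$ up to $O(e^{-t})$. Averaging over $a,a+t,a+2t,\dots$ and using the boundedness of $\eta$, we get $|\eta(a+t)-\eta(a)|\le Ce^{-t}$. For large $a$ and $0\le h\le1$, we compare both $\eta(a)$ and $\eta(a+h)$ with $\eta(a+a/D)$. This gives $|\eta(a+h)-\eta(a)|\le Ce^{-a/D}$. So $\eta$ converges, a contradiction. Thus $\omega\to0$.

Let $\omega_j=\omega(2^jD)$ and $y_j=-\log\omega_j$, which increases to infinity. It remains to prove that $\liminf y_j/2^j>0$.

Let $j$ be large, $t=2^j$, and assume that
\begin{equation}\label{slow}
y_{j+1}\le2^j/8.
\end{equation}
Then $\omega_j\ge\omega_{j+1}\ge e^{-t/8}$, so (\ref{osc}) gives $u=u(t)\le2$. Iterating (\ref{osc}), we get $\omega_{j+1}=u^D\omega_j+O(e^{-t})$ and $\omega_{j+2}=u^{3D}\omega_j+O(e^{-t})$. Hence
\[
\omega_{j+2}\omega_j^2=\omega_{j+1}^3+O(e^{-t})=\omega_{j+1}^3\bigl(1+O(e^{-5t/8})\bigr).
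\]
In terms of $z_j=(y_{j+1}-y_j)/2^j$, this gives
\begin{equation}\label{rec}
|z_{j+1}-z_j|\le2^{-j}\exp(-2^{j-1}).
\end{equation}

Suppose now that $\liminf y_j/2^j=0$, and choose a large $i$ with $y_{i+1}\le2^i/100$. By induction on $j\ge i$, (\ref{rec}) gives $z_j\le1/50$, and therefore $y_{j+1}\le2^i/100+2^{j+1}/50\le2^j/8$. So (\ref{slow}) and (\ref{rec}) hold for all $j\ge i$, and $z_j$ has a limit $\zeta\ge0$. If $\zeta=0$, then (\ref{rec}) makes $\sum2^jz_j$ finite, so $y_j$ is bounded. If $\zeta>0$, then $y_j/2^j\to\zeta$. Both cases are impossible.
\end{proof}

\begin{lem}\label{means}
Let $f_t(z)=\E\Psi^N_tz-\E\Psi^{N'}_tz$. For a smaller $\delta$, we have $|f_t(z)|\le CN^{-\delta}$ for $t\le1$ and $z\in K$.
\end{lem}

\begin{proof}
The functions $z\mapsto\E\Psi^N_tz-z$ are $2$-Lipschitz for $|\cdot|_L$, and so is $f_t$. By (\ref{P2}) and Lemma \ref{quot},
\[
f_{s+t}=f_s+\bar Q_sf_t+O(N^{-\delta})\qquad(s+t\le1).
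\]
Also $|f_t|\le C\sqrt t$ by (\ref{P1}).

Let $R\ge2$ be real. We set $r=R^{-3/2}$, $l=\lceil r^{-b}/R\rceil$, $h=1/(lR)$ and $J=\fl{1/h}$. There is an integer $D$ such that these parameters are admissible whenever $N'\ge N\ge R^D$. Let $(X_i)$ be the Markov chain on $K/L$ with kernel $\bar Q_h$. Its law does not depend on $N$ or $N'$. Iterating the last display gives
\begin{equation}\label{green}
f_{jh}(z)=\E_z\sum_{i<j}f_h(X_i)+O(jhr)\qquad(j\le J).
\end{equation}
Moreover $f_1=f_{Jh}+O(r)$.

Let $\tau_1$ be the first $i\ge0$ with $|X_i|_L<r$. Let $\tau_{j+1}$ be the first $i\ge\tau_j+l$ with this property. We call the sets $[\tau_j,\tau_j+l)\cap[0,J)$ windows, and we let $\nu$ be the number of windows of full length $l$. Note that $\nu\le R$.

We evaluate the sum (\ref{green}) for $j=J$. At times outside the windows, $|f_h(X_i)|\le Chr$ by (\ref{P3}), so these times contribute $O(r)$. On each window we use the strong Markov property and (\ref{green}); the errors add up to $O(r)$. A full window then contributes $f_{1/R}(X_{\tau_j})=f_{1/R}(0)+O(r)$. There is at most one other nonempty window, and it contributes $O(R^{-1/2})$. Since $Rr=R^{-1/2}$, we obtain
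\[
f_1(z)=(\E_z\nu)\,f_{1/R}(0)+O(R^{-1/2}).
\]

Set $\mu(N)=\E\Psi^N_10$, which is bounded. By scaling, the last display reads
\begin{equation}\label{renew}
f_1(z)=R^{-1/2}(\E_z\nu)\bigl(\mu(N/R)-\mu(N'/R)\bigr)+O(R^{-1/2})
\end{equation}
for $N,N'\ge R^D$. The number $\E_z\nu$ depends only on $z$ and $R$. At $z=0$ the left side is $\mu(N)-\mu(N')$. So Lemma \ref{seq} applies to each coordinate of $a\mapsto\mu(e^{2a})$, with $R=e^{2t}$. We get $|\mu(N)-\mu(N')|\le CN^{-\kappa}$ for some $\kappa>0$. Going back to (\ref{renew}),
\[
|f_1(z)|\le C\bigl(R^{1/2}(N/R)^{-\kappa}+R^{-1/2}\bigr).
\]
We conclude by taking for $R$ a small power of $N$.
\end{proof}

\subsection{Convergence of the laws}\label{laws}
We now finish the proof of Proposition \ref{core}. If $L=\{0\}$, this is Lemma \ref{quot}, so assume that $L\ne\{0\}$. Let $\pi$ be a linear projection of $\R^d$ onto $L$. We take admissible parameters with $J=1/h$ an integer. For a function $\varphi$, we write $\varphi^\theta$ for its convolution along $L$ with a smooth probability density, rescaled to width $\theta$. There are two cases.

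\medskip
\emph{First case: $\bar Q_1(0)$ is not the Dirac mass at $0$.} We show that little time is spent near $L$.

No $\bar Q_1(z)$ is the Dirac mass at $0$. Otherwise, for $\lambda>1$, the law $\bar Q_{\lambda^2}(z)=\bar Q_{\lambda^2-1}(0)$ would have first absolute moment $c\sqrt{\lambda^2-1}$ with $c>0$. But this law is the dilation by $\lambda$ of $\bar Q_1(z/\lambda)$, so that moment is at most $(\lambda-1)|z|_L$. This is impossible as $\lambda\to1$.

Let $\psi_r(z)=(1+|z|_L/r)^{-1}$. The function $\bar Q_1\psi_1$ is continuous and everywhere smaller than $1$. By (\ref{P1}), it is at most $C/(1+|z|_L)$. Hence there are $\kappa<1$ and $\Lambda>1$ with $\bar Q_1\psi_1\le\kappa\psi_\Lambda$. By scaling, $\bar Q_{r^2}\psi_r\le\kappa\psi_{\Lambda r}$.

Let $\gamma(r)=\sup\bar Q_1\psi_r$, which is nondecreasing and at most $1$. We have $\sup\bar Q_t\psi_r=\gamma(r/\sqrt t)$. Writing $\bar Q_1=\bar Q_{1-r^2}\bar Q_{r^2}$ gives $\gamma(r)\le\kappa\gamma(2\Lambda r)$ for $r\le1/2$. So $\gamma(r)\le Cr^\beta$ for some $\beta\in(0,1)$. The function $\psi_r$ is $r^{-1}$-Lipschitz. By (\ref{P2}) and Lemma \ref{quot},
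\[
(Q^N_h)^j\psi_r\le C(r/\sqrt{jh})^\beta+Cr\qquad(1\le j\le J).
\]
Since $\psi_r\ge1/2$ on $\{|\cdot|_L<r\}$, we get
\begin{equation}\label{occ}
h\sum_{j<J}(Q^N_h)^j\mathbf 1_{\{|\cdot|_L<r\}}\le Cr^\beta.
\end{equation}

Let $\varphi$ be $1$-Lipschitz on $K$ and let $u_j=(Q^{N'}_h)^j\varphi^\theta=((Q^{N'}_h)^j\varphi)^\theta$. This function is $1$-Lipschitz, and its derivative $\nabla_Lu_j$ along $L$ is $(C/\theta)$-Lipschitz on $K$. So, for $y,z\in K$,
\[
u_j(y)=u_j(y-\pi(y-z))+\nabla_Lu_j(z)\,\pi(y-z)+O(|y-z|^2/\theta).
\]
As a function of $y$, the first term is $C$-Lipschitz for $|\cdot|_L$, and the second is affine. Lemmas \ref{quot} and \ref{means} and (\ref{P1}) therefore give
\[
|(Q^N_h-Q^{N'}_h)u_j(z)|\le Chr+Ch/\theta.
\]
When $|z|_L\ge r$, the bound is $Chr$ by (\ref{P3}). We insert these bounds and (\ref{occ}) into
\[
(Q^N_h)^J\varphi^\theta-(Q^{N'}_h)^J\varphi^\theta=\sum_{j<J}(Q^N_h)^j(Q^N_h-Q^{N'}_h)u_{J-1-j}.
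\]
With (\ref{P2}), this gives $W(Q^N_1(z),Q^{N'}_1(z))\le C(\theta+r+r^\beta/\theta)$. The choice $\theta=r^{\beta/2}$ proves (ii).

\medskip
\emph{Second case: $\bar Q_1(0)$ is the Dirac mass at $0$.} Then $\E|\Psi^N_t0|_L\le CN^{-\delta}$ for $t\le1$. Set $Y_t=\pi\Pi x(\fl t,0)\in L$. By (\ref{P2}) and the commutation with $L$, the law of $Y_{s+t}$ is within $C(1+s+t)^{1/2-\delta}$ of the law of $Y_s+Y'_t$, where $Y'$ is an independent copy. Also $\|Y_t\|_q\le C\sqrt t$. Lemma \ref{add} gives $\E Y_t=O((1+t)^{1/2-\delta})$.

If two laws have bounded moments of order $q$ and are at distance $a$, their second moments differ by $O(a^{(q-2)/(q-1)})$, by H\"older's inequality. So Lemma \ref{add} applies to the second moments too. For a smaller $\delta$ and some positive semidefinite $V$,
\[
\E Y_tY_t^{\top}=tV+O((1+t)^{1-\delta}).
\]

Now $Q^N_1(0)$ is within $CJN^{-\delta}$ of the law of a sum of $J$ independent copies of $N^{-1/2}Y_{Nh}$. These variables have mean $O(N^{-\delta})$, second moment $hV+O(N^{-\delta})$ and $\LL^q$ norm $O(\sqrt h)$. We replace them one at a time by Gaussian variables with covariance $hV$, and test against $\varphi^r$, with $\varphi$ $1$-Lipschitz on $L$. By Taylor's formula, each replacement costs $O(N^{-\delta}/r+h^{1+\eps/2}r^{-1-\eps})=O(hr)$. So $Q^N_1(0)$ is within $Cr$ of the centered Gaussian law with covariance $V$. This proves (ii) at $z=0$, for a smaller $\delta$.

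For general $z$, let $e_j(z)=W((Q^N_h)^j(z),(Q^{N'}_h)^j(z))$ for $j\le J$. If $|z|_L<r$, then $e_j(z)\le2r+e_j(0)\le Cr$. If $|z|_L\ge r$, then (\ref{P3}) gives $e_{j+1}(z)\le\sup e_j+Chr$. Hence $\sup e_J\le Cr$. This ends the proof of Proposition \ref{core}.

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{concl}
Since $|x(n,X^0)-x(n,0)|\le|X^0|$, we may take $X^0=0$.

\emph{Centered aperiodic systems.} By Proposition \ref{core}, the kernels $P^N_t$ converge on $K$, at a polynomial rate, to kernels $Q_t$ on $K$. These form a self-similar Markov semigroup that preserves the $1$-Lipschitz functions. This gives item 2.

Let $X^N_t=N^{-1/2}x(\fl{Nt},0)$. By Lemma \ref{conc}(a) and (\ref{step}), the law of $X^N_{t+s}$ given $\cF_{\fl{Nt}-1}$ is within $2d_K(X^N_t)+o(1)$ of $Q_s(\Pi X^N_t)$, where the $o(1)$ holds in $\LL^1$. By Lemma \ref{conf}, $\E d_K(X^N_t)\to0$. So the finite-dimensional laws converge to those of the Markov process with semigroup $Q$ started at $0$.

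For tightness, we compare the trajectory after time $t$ with the one restarted from $\Pi X^N_t$. Lemma \ref{conc}(c) gives, for $\lambda,\eta>0$,
\[
\limsup_N\PP\Bigl(\sup_{s\le\eta}|X^N_{t+s}-X^N_t|>\lambda\Bigr)\le C\eta^{q/2}\lambda^{-q}.
\]
Since $q>2$, the sum over $O(1/\eta)$ consecutive intervals tends to $0$ with $\eta$. So the processes are tight and their limit is continuous \cite[Theorem 15.5]{Bil}. This proves item 3.

\emph{Aperiodic systems.} Let $F^*=F_\chi-\chi$. Since $\chi\in L_\chi$ and $\chi_\chi=\chi$, this system is centered, and its trajectories satisfy
\[
x_\chi(j,R\chi)=(R+j)\chi+x^*(j,0).
\]
Let $B_R$ be the event that $|x^*(j,0)|+|\xi_j|>c_\chi(R+j)$ for some $j\ge0$. We group the $j$ according to the dyadic size of $R+j$. Proposition \ref{core}(i) and Lemma \ref{conc}(c) then give $\PP(B_R)\le CR^{-q/2}$.

Outside $B_R$, the sum in Lemma \ref{comp}, with $F'=F_\chi$ and $y=R\chi$, is at most $C\sum_j(R+j)^{-1-\eps}\le C$. Letting $R\to\infty$, we see that
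\[
\sup_n|x(n,0)-n\chi-x^*(n,0)|<\infty\quad\text{a.s.}
\]
Taking $R$ of order $n^{1/3}$, we get $\E|x(n,0)-n\chi-x^*(n,0)|\le Cn^{1/3}$. So items 2 and 3 hold for $F$, with the limit process of $F^*$.

\emph{Systems with period $m$.} The composition of $m$ steps is an aperiodic system, with recession map $G^m$. It is driven by blocks of $m$ inputs, which satisfy (M). This gives item 3, and item 2 along the multiples of $m$. By (\ref{step}) at $z=0$, item 2 holds for all $n$. In particular $M_n0/n\to\chi$. Item 1 now follows from Lemma \ref{conc}(b) and the Borel--Cantelli lemma, because $q>2$. \qed

\subsection{Gaussian limits}
We prove Theorem \ref{gauss}. The map $\chi(\cdot)$ is $1$-Lipschitz, so the last assertion follows from the first by Rademacher's theorem. We may assume that $v=0$.

Let $\chi_p(v)$ be the cycle time of $F_p+v$. By Proposition \ref{fluid}, $\chi(v)$ is the only $p\in\cC$ with $\chi_p(v)=p$. For small $v$, this point lies in $U_\chi$. By Lemma \ref{loc}(c) and the same characterization, it is also the cycle time of $F_\chi+v$. So we may replace $F$ by $F^*$ and assume that $F$ is centered.

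We first show that $K$ is a linear subspace. For $p\in K$ and $t>0$, we have $F_{tp}=F_p$ and $\chi_p(tp)=tp$, so $\chi(tp)=tp$. Conversely, if $p=\chi(v)$, then $|\chi_p(0)|\le|\chi_p(v)|+|v|\le2|v|$. Since $\chi_p(0)$ takes finitely many values as $p$ varies, it vanishes when $v$ is small. That is, $\chi(v)\in K$. Hence the differential of $\chi(\cdot)$ at $0$ takes its values in the closed cone $K$ and is the identity on $K$. So $K$ is its range. The theorem now follows from the next lemma.

\begin{lem}
If $F$ is centered and aperiodic and $K$ is a linear subspace, then $Q_t$ is the semigroup of a centered Brownian motion on $K$.
\end{lem}

\begin{proof}
It is enough to show that $Q_1$ commutes with the translations of $K$. Then $Z$ is continuous and has stationary independent increments, and it is centered by self-similarity. This is clear if $K=L$, so assume that $K\ne L$.

For $p\in\mathcal P$, the cones $K$ and $K_p$ coincide near $p$ and are invariant under translation by $p$. Thus $K_p=K$, and the lemma applies to $F_p$ by induction. Let $g(z)$ be the mean of $Q_1(z)$ minus $z$. By (\ref{far}), $g(z)\to0$ as $|z|_L\to\infty$.

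Let $e\in K\setminus L$, and let $\lambda$ be a linear form of norm one on $K$ with $\lambda(e)=|e|$. Since $z\mapsto z+g(z)$ is nonexpansive, $t\mapsto\lambda g(z+te)$ is nonincreasing. It tends to $0$ at both ends, so it vanishes. These forms separate the points of $K$. Indeed, if they all vanish at $y$, then $|e+y|\ge|e|$ for all $e\in K\setminus L$. By density this holds for $e=-y$, so $y=0$. Hence $g=0$.

By the Arzel\`a--Ascoli theorem, a subsequence of $\Psi^N_1$ converges in law to a random nonexpansive map $\Psi$ of $K$. The law of $\Psi z$ is $Q_1(z)$, so $\E\Psi z=z$. Let $e$ be an extreme point of the unit ball of $K$ and let $t\ne0$. The variable $(\Psi(z+te)-\Psi z)/t$ lies in this ball and has mean $e$. So it equals $e$ almost surely. The extreme points span $K$, and therefore $\Psi z=z+\Psi0$ almost surely for each $z\in K$.
\end{proof}

\end{document}
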